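\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{condV}{Condition V}
\newtheorem*{condS}{Condition S}
\newtheorem*{condC}{Condition C}
\newcommand{\man}{\mathrm{manip}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\begin{center}
{\LARGE\textbf{Memory Manipulation beyond Poisson Memory:\\[2mm] Necessary and Sufficient Conditions}}\\
\vspace{5mm}
\textit{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A manipulator tilts the probabilities with which a Bayesian decision-maker recalls his signals. Leung (2026) shows that, when the number of signals has a Poisson-type tail, manipulation is effective on large memories, can produce confident false beliefs, and shifts both tails of the belief distribution toward the favored state. For each of these conclusions we find the exact class of memory-size distributions under which it holds across signal structures and manipulations. Apart from one degenerate case, effectiveness needs only the absence of exponentially deep valleys, so it survives geometric and power-law memory. The false-belief result holds if and only if the tail falls superexponentially between any two proportional sizes. Each tail ranking holds if and only if, in addition, no single step of the tail is an exponential drop. We also obtain the exact exponents of the tail effects and show that, even under Poisson memory, there need be no cutoff separating the sizes at which manipulation backfires from those at which it works.
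\end{abstract}

\section{Introduction}

A person who knows that his recall has been tampered with must interpret both what he remembers and what he may have forgotten. The second task depends on how many experiences he thinks he has had. The prior over memory size therefore governs how much a persuader can gain by manipulating recall.

\citet{leung} introduces a model of this form of persuasion. His main result, Proposition~1, has two parts. First, manipulation backfires on a decision-maker (DM) with few memories and is effective on one with many, who may even become certain of the wrong state. Second, it makes extreme favorable beliefs more likely and extreme unfavorable beliefs less likely. The result covers every signal structure and every manipulation, but it restricts the memory-size distribution $g$. If the support is unbounded, $g(n+1)/g(n)$ must be of exact order $1/n$. This keeps the DM's correction for forgotten signals bounded. Leung remarks that under geometric tails effectiveness is no longer guaranteed and false beliefs face a positive hurdle, and he reports numerical examples in which the right tail becomes lighter.

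This paper determines exactly what each conclusion requires of $g$ (Proposition~\ref{prop:main}). There are three conditions, which we call \emph{no valleys}, \emph{steep tail} and \emph{no cliffs}. Effectiveness at large memories is equivalent to no valleys, once a degenerate case is set aside, and every eventually nonincreasing $g$ has this property. The false-belief conclusion is equivalent to a steep tail. Each of the two tail rankings is equivalent to a steep tail with no cliffs, and to a steep tail alone if log-likelihood ratios have a bounded density. For example, when $g(n)\propto\exp(-n^\gamma)$, effectiveness holds for all $\gamma>0$, the false-belief conclusion exactly for $\gamma>1$, and the tail rankings exactly for $1<\gamma<2$. No member of this family satisfies Leung's assumption.

Three further results complete the picture. Proposition~\ref{prop:rates} gives the exponents by which manipulation changes the two tails. Proposition~\ref{prop:geometric} describes what happens instead under geometric-type and heavier tails. Proposition~\ref{prop:nocutoff} refutes the natural conjecture that manipulation backfires below some memory size and is effective above it. A pooled version of that conjecture holds for every $g$ (Lemma~\ref{lem:pooled}).

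\paragraph{Related Literature.}
The model and the questions are those of \citet{leung}. We also borrow three of his techniques: the change of measure between the states, the comparison of the two error probabilities through Cram\'er's theorem, and the comparison of tails through memories made up of signals of one sign. The new ingredients are the control of an unbounded correction and all the converse results. The correction is controlled by selecting the largest term of a series, an idea familiar from Wiman--Valiron theory \citep{hayman}. The tail exponents in Proposition~\ref{prop:geometric} come from the standard Cram\'er--Lundberg tilting argument \citep{asmussen}.

More broadly, \citet{fls} study long-run beliefs under selective memory when agents treat what they remember as all that happened. Here the DM accounts for forgetting, so his beliefs obey the martingale constraint of \citet{kg}. Uncertainty about the amount of unseen evidence is also central to the disclosure model of \citet{gao}, in which a sender chooses which observations to show.

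\section{A Model of Recall with Arbitrary Memory Size}\label{sec:model}

The state $\omega\in\{0,1\}$ is uniformly distributed, and $P_\omega$ and $E_\omega$ condition on it. The DM holds $M$ signals, drawn i.i.d.\ from $f_\omega$, where $M\sim g$ is independent of $\omega$. The log-likelihood ratio $\ell(s)=\log[f_1(s)/f_0(s)]$ is bounded and not almost everywhere zero. Let $\ell_+>0$ and $\ell_->0$ be the essential suprema of $\ell$ and $-\ell$. A signal is \emph{favorable} if $\ell(s)>0$ and \emph{unfavorable} if $\ell(s)<0$.

Signals are recalled independently. In the benchmark, each is recalled with probability $r$. Under manipulation, $s$ is recalled with probability $r(s)\in[0,1]$, where
\[
r(s)\geq r_+\ \text{ if }\ell(s)>0,\qquad r(s)\leq r_-\ \text{ if }\ell(s)<0,\qquad 0<r_-<r<r_+\leq1 .
\]
We call $(f_0,f_1,r,r(\cdot))$ an \emph{environment}. The manipulation is \emph{bang-bang} if both bounds on $r(s)$ are equalities. A \emph{symmetric binary} environment has two signals, each matching its state with probability $\theta\in(\frac12,1)$, and a bang-bang manipulation with $r_+<1$. An environment is \emph{regular} if $\ell$ is not almost everywhere constant on $\{r(s)>0\}$. Regularity can fail only if unfavorable signals are never recalled and all favorable signals are equally informative.

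Let $a_\omega=\int r(s)f_\omega(s)\,ds$ be the probability that a signal is recalled in state $\omega$, and put $R_\omega=1-a_\omega$ and $\tau=R_1/R_0$. Since $a_1-a_0=\int(r(s)-r)(f_1-f_0)\,ds>0$, we have $0<R_1<R_0<1$. Define
\[
Z_k(y)=\sum_{n\geq k}g(n)\binom nk y^{\,n-k}.
\]
The DM knows $g$ and the environment, but sees only the $K$ signals that he recalls. In state $\omega$ a recalled list $(s_1,\dots,s_k)$ has density $Z_k(R_\omega)\prod_i r(s_i)f_\omega(s_i)$. His posterior $p_1$ on state~1 therefore has log-odds
\begin{equation}\label{eq:L}
L=D+I(K),\qquad D=\sum_{s\text{ recalled}}\ell(s),\qquad I(k)=\log\frac{Z_k(R_1)}{Z_k(R_0)}\leq0 .
\end{equation}
We call $D$ the direct effect and $I$ the correction. In the benchmark, $I\equiv0$. The distribution functions of $p_1$ with and without manipulation are $B^{\man}$ and $B^{\no}$. Quantities without a superscript refer to manipulation unless we say otherwise.

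Except in Lemma~\ref{lem:pooled}, $g$ has unbounded support; the bounded case is treated by \citet{leung}. Conditioning on $M=m$ means that the DM is given $m$ signals and still updates by \eqref{eq:L}, which makes sense for every $m$. Almost sure limits as $M\to\infty$ refer to the first $M$ terms of one infinite sequence of signals and recall outcomes.

Write $G(t)=\Pr(M\geq t)$ for real $t$. The three conditions on $g$ are as follows.

\begin{condV}[No valleys]
For every $\varepsilon>0$ and all sufficiently large $n$,
\[
\Pr\big(n\leq M\leq(1+\varepsilon)n\big)\geq e^{-\varepsilon n}\Pr(n\leq M\leq2n).
\]
\end{condV}

\begin{condS}[Steep tail]
For every $\varepsilon>0$, $\ \frac1n\log\big[G((1+\varepsilon)n)/G(n)\big]\to-\infty$.
\end{condS}

\begin{condC}[No cliffs]
$\frac1n\log\big[G(n+1)/G(n)\big]\to0$.
\end{condC}

Condition~S implies Condition~V, because it gives $\Pr(n\leq M\leq(1+\varepsilon)n)\geq G(n)/2$ for large $n$. Condition~V also holds if $g$ is eventually nonincreasing, or if $g(n)^{1/n}$ has a positive limit, since then $\Pr(n\leq M\leq2n)\leq e^{o(n)}g(n)$. Condition~S holds whenever $g(n+1)/g(n)\to0$, however slowly. Condition~C holds whenever this ratio is at least $e^{-o(n)}$. Leung's assumption thus implies all three conditions. So does $g(n)\propto\lambda^n/(n!)^\nu$ for any $\lambda,\nu>0$. Gaps are allowed too, as in a Poisson distribution conditioned on being even.

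\section{Simple Example}\label{sec:example}

One example shows that the three conclusions come apart. Let $g(n)=2^{-n-1}$, and take the symmetric binary environment with $\theta=\frac34$, $r=\frac34$, $r_+=\frac45$ and $r_-=\frac15$. Then $a_1=\frac{13}{20}$, $a_0=\frac7{20}$ and $Z_k(y)=(2-y)^{-k-1}$. The correction is $I(k)=-(k+1)\log\frac{11}9$, which grows linearly with the number of recalled signals.

\paragraph{(i) False beliefs disappear.} In state~0 the direct effect has positive drift $\frac1{20}\log3$ per signal in memory. The correction subtracts $\frac7{20}\log\frac{11}9$, which is larger. A DM with a large memory learns the truth.

\paragraph{(ii) The right tail is not heavier.} The expected posterior odds in state~1 are
\[
E_1[e^L]=\sum_{k\geq0}\Big(\int r(s)\frac{f_1(s)^2}{f_0(s)}\,ds\Big)^k\frac{Z_k(R_1)^2}{Z_k(R_0)}.
\]
This is a geometric series with ratio $1$ in the benchmark and $109/121$ under manipulation. Since $E_0[e^L]=1$, the expected odds are infinite without manipulation and finite with it. This rules out $B^{\man}(p)\leq B^{\no}(p)$ for all $p$ near $1$.

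\paragraph{(iii) Manipulation is still effective on large memories.} The number of recalled signals has likelihood ratio $P_1(K=k)/P_0(K=k)=\frac9{11}(\frac{117}{77})^k$. A long list is therefore not evidence against state~1. The content of the list tends to point to the true state, but the list is shorter in state~0. As the proof of Proposition~\ref{prop:main}(i) shows, this makes errors toward state~1 exponentially more common than errors toward state~0.

\section{Main Results}\label{sec:results}

We begin with a form of ``backfire at small $M$, effective at large $M$'' that needs no assumption on $g$.

\begin{lemma}\label{lem:pooled}
For every $g$, every environment and every $n$ with $0<G(n)<1$,
\[
E(p_1\mid M<n)<\tfrac12<E(p_1\mid M\geq n).
\]
\end{lemma}

Statements about individual memory sizes and extreme beliefs do depend on $g$. Say that manipulation gives a \emph{heavier right tail} if $B^{\man}(p)<B^{\no}(p)$ for all $p<1$ close enough to $1$. Say that it gives a \emph{lighter left tail} if the same inequality holds for all $p>0$ close enough to $0$.

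\begin{proposition}[Exact conditions on memory size]\label{prop:main}
Let $g$ be any memory-size distribution with unbounded support.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Effectiveness.} Condition~V holds if and only if, in every regular environment, $E(p_1\mid M=m)>\frac12$ for all large $m$. Under Condition~S this conclusion holds in every environment.
\item \textbf{False beliefs.} Condition~S holds if and only if, in every environment with $\int r(s)f_0(s)\ell(s)\,ds>0$, we have $p_1\to1$ almost surely in state~$0$ as $M\to\infty$.
\item \textbf{Extreme beliefs.} The following are equivalent: Conditions~S and~C hold; manipulation gives a heavier right tail in every environment; manipulation gives a lighter left tail in every environment.
\item \textbf{Extreme beliefs with smooth signals.} If attention is restricted to environments in which $\ell$ has a bounded density, the equivalences in \emph{(iii)} hold with Condition~S alone.
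\end{enumerate}
In \emph{(i)--(iii)}, whenever the condition on $g$ fails, the conclusion fails in a symmetric binary environment.
\end{proposition}

Part~(i) extends the third observation in Section~\ref{sec:example}. Without valleys, a long list of memories is never exponentially strong evidence for the state in which recall is harder. On the rising side of a valley it can be, because the DM finds it much more plausible that he has a larger memory and has forgotten more of it. In that case we construct environments in which $E(p_1\mid M=m)\to0$ along a sequence of sizes.

Part~(ii) rests on the size of the correction. A steep tail convinces the DM that he has forgotten only a vanishing fraction of his signals, so $I(k)=o(k)$. If the tail is not steep, the correction is of order $k$ on infinitely many ranges of $k$, and there it defeats a small positive drift.

For Parts~(iii) and~(iv), $I(k)=o(k)$ is not enough. Offsetting the correction takes extra signals, and under a steep tail even $o(k)$ extra signals can be extremely unlikely. The proof finds, near each large size, another size that is almost as likely and at which the correction is small relative to the number of signals added. At most one further signal is then needed, and Condition~C makes it affordable. With a bounded density that signal is needed so rarely that Condition~C can be dropped.

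The same argument measures the effect on the tails.

\begin{proposition}[Size of the tail effects]\label{prop:rates}
Suppose that Condition~S holds, and that either Condition~C holds or $\ell$ has a bounded density. Then
\begin{align*}
\frac{1-B^{\man}(p)}{1-B^{\no}(p)}&\geq(1-p)^{-\log(r_+/r)/\ell_++o(1)}&&\text{as }p\uparrow1,\\
\frac{B^{\man}(p)}{B^{\no}(p)}&\leq p^{\,\log(r/r_-)/\ell_-+o(1)}&&\text{as }p\downarrow0.
\end{align*}
Under bang-bang manipulation both are equalities.
\end{proposition}

For Poisson-type memory, the two inequalities are implicit in Leung's proof. Proposition~\ref{prop:rates} shows that the exponents are sharp and are the same for every $g$ that supports the tail rankings.

When the tail of $g$ is not steep, the outcome depends on the environment. The next result describes this dependence for a class that includes geometric, negative binomial and power-law memory.

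\begin{proposition}[Geometric and heavier tails]\label{prop:geometric}
Suppose that $g(n)^{1/n}\to q\in(0,1]$, and let $\kappa=\log[(1-qR_1)/(1-qR_0)]$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{The hurdle for false beliefs.} In state~$0$, $L/M\to\int r(s)f_0(s)\ell(s)\,ds-a_0\kappa$ almost surely as $M\to\infty$. If $q=1$, the limit is negative in every regular environment.
\item \textbf{Tail exponents.} If $q<1$ and $r(s)>0$ for all $s$, the equation
\[
q\int r(s)f_1(s)^tf_0(s)^{1-t}\,ds=(1-qR_1)^t(1-qR_0)^{1-t}
\]
has exactly two roots, $t_-<0$ and $t_+>1$. Moreover, $1-B(p)=(1-p)^{t_+-1+o(1)}$ as $p\uparrow1$ and $B(p)=p^{-t_-+o(1)}$ as $p\downarrow0$. The same formulas with $r(s)\equiv r$ describe the benchmark.
\end{enumerate}
\end{proposition}

Finally, Lemma~\ref{lem:pooled} and Proposition~\ref{prop:main}(i) suggest that, for well-behaved $g$, a single cutoff separates backfire from effectiveness. This is false even for Poisson memory.

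\begin{proposition}[No single cutoff]\label{prop:nocutoff}
For every $n\geq1$ there are a Poisson memory-size distribution and a symmetric binary environment in which $E(p_1\mid M=m)$ is below $\frac12$ for every even $m\leq n$ and above $\frac12$ for every odd $m\leq n$.
\end{proposition}

\subsection{Discussion}

\paragraph{Regularity.} It cannot be dropped from the first claim of Proposition~\ref{prop:main}(i). Let $g(n)\propto j^{-2}4^{-j}$ for $4^j\leq n<4^{j+1}$ and $j\geq1$. This distribution is eventually nonincreasing. Take two signals with $\theta=\frac35$, and let the unfavorable one never be recalled, so that the DM observes only $K$. Given $M=m=2\cdot4^j$, with high probability $K$ takes a value $k$ for which both $k/a_0$ and $k/a_1$ lie well inside the block on which $g$ equals $g(m)$. As a function of $n$, the weights $\binom nka_\omega^kR_\omega^{n-k}$ sum to $1/a_\omega$ and concentrate exponentially around $k/a_\omega$. Hence $P_\omega(K=k)\sim g(m)/a_\omega$, and $p_1\to a_0/(a_0+a_1)=\frac25$ along these sizes.

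\paragraph{Scope.} Proposition~\ref{prop:main} characterizes the distributions for which a conclusion holds across environments. When a condition fails, the conclusion may still hold in a particular environment. If $g$ has gaps, the sizes at which effectiveness fails may lie in those gaps. We do not extend Leung's separate pointwise comparison of hazard rates beyond Poisson memory.

\section{Application: Monopoly Pricing}

In the pricing model of \citet{leung}, a product is worth $v_H$ in state~1 and $v_L<v_H$ in state~0, and its marginal cost is below $v_H$. Demand at price $P$ is $\Pr\big(p_1\geq(P-v_L)/(v_H-v_L)\big)$. Leung shows that under Poisson memory the seller prefers to manipulate at high prices. Our results give the exact reach of that prediction.

\begin{corollary}\label{cor:monopoly}
Let $g$ have unbounded support. Conditions~S and~C hold if and only if, in every environment, manipulation strictly raises profit at all prices $P<v_H$ close enough to $v_H$.
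\end{corollary}

\section{Conclusion}

The three effects of memory manipulation differ in how much they ask of the DM's prior over memory size. Effectiveness on large memories is very robust: in regular environments it holds for every eventually nonincreasing prior. False beliefs and the shift in extreme beliefs are guaranteed only if a DM who recalls a great deal concludes that he has forgotten a negligible share. With discrete signals, the shift in extreme beliefs also requires that he never regard one more memory as exponentially improbable.

\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section{Proofs}

\subsection{Preliminaries}

We use three standard results.
\begin{itemize}
\item \emph{Cram\'er's theorem} \citep[Section~2.2]{dz}. Let $X_1,X_2,\dots$ be bounded and i.i.d., and let $J(y)=\sup_t[ty-\log Ee^{tX_1}]$. For $y\geq EX_1$, $\frac1m\log\Pr(\sum_{i\leq m}X_i\geq ym)\to-J(y)$. The function $J$ is finite and continuous strictly between the essential infimum and supremum of $X_1$.
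\item \emph{Hoeffding's inequality} \citep{hoeffding}. A sum of $m$ independent variables, each with range of length $h$, falls below its mean by $y$ or more with probability at most $\exp(-2y^2/(mh^2))$.
\item \emph{A binomial bound.} Write $\Bin(k;n,a)=\binom nka^k(1-a)^{n-k}$. The method of types \citep[Section~2.1]{dz}, with relative entropy bounded by the $\chi^2$ distance, gives for $0\leq k\leq n$
\begin{equation}\label{eq:bin}
\Bin(k;n,a)\geq\frac1{n+1}\exp\Big(-n\,\frac{(k/n-a)^2}{a(1-a)}\Big).
\end{equation}
\end{itemize}

Since $L$ is a log-likelihood ratio, with or without manipulation,
\begin{equation}\label{eq:com}
P_0(L>x)\leq e^{-x}P_1(L>x),\qquad P_1(L<-x)\leq e^{-x}P_0(L<-x).
\end{equation}
Let $\pi_k(n)=g(n)\binom nkR_0^{n-k}/Z_k(R_0)$ be the law of $M$ given $K=k$ in state~0. Then
\begin{equation}\label{eq:pi}
e^{I(k)}=E_{\pi_k}\big[\tau^{M-k}\big].
\end{equation}
In particular, $I(k)<0$ for all $k$ when the support is unbounded. The law $\pi_{k+1}(n)\propto(n-k)\pi_k(n)$ stochastically dominates $\pi_k$, so $E_{\pi_k}[\tau^M]$ is nonincreasing in $k$. Therefore
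\begin{equation}\label{eq:slope}
I(k+j)\leq I(k)+j\log(1/\tau)\qquad(j\geq0).
\end{equation}

Applying Condition~S at $\lfloor m/(1+\varepsilon)\rfloor$ gives its uniform version: for all $\varepsilon,A>0$ and all large $n$,
\begin{equation}\label{eq:uniform}
G(m)\leq e^{-Am}G(n)\qquad\text{for every }m\geq(1+\varepsilon)n.
\end{equation}

The next two lemmas describe the correction when Condition~S holds and when it fails. A term $o(m)$ denotes a deterministic sequence. It may depend on $g$, the environment and fixed parameters, but not on other indices or on belief thresholds.

\begin{lemma}\label{lem:anchor}
Assume Condition~S and fix $\eta\in(0,\log2]$. There are integers $d=d(m)\geq0$ with $d(m)=o(m)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $G(n)\binom nm2^{n-m}\leq e^{o(m)}G(m)$ for all $n\geq m$, and hence $Z_m(1)\leq e^{o(m)}G(m)$;
\item $g(m+d)\geq\frac12G(m+d)\geq e^{-o(m)}G(m)$;
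\item $I(m+d)\geq-(d+2)\eta$;
\item $I(m)\geq-d\log(1/\tau)-2\eta$;
\item if $g(m)\geq\frac12G(m)$, then $|I(m)|\,G(m)\leq e^{o(m)}G(m+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\beta\geq2$ by $1-1/\beta=e^{-\eta}$. Let $d$ maximize
\[
W(j)=G(m+j)\binom{m+j}m\beta^j\qquad(j\geq0).
\]
Apply \eqref{eq:uniform} with $e^A>2\beta$. It shows that $W(j)\to0$ as $j\to\infty$, so a maximizer exists. It also shows that, for any $\varepsilon>0$ and large $m$, $W(j)<W(0)$ whenever $j\geq\varepsilon m$. Thus $d=o(m)$, and $\binom{m+d}m\beta^d=e^{o(m)}$. The inequality $W(n-m)\leq W(d)$ now gives~(a).

Put $k=m+d$. From $W(d+1)\leq W(d)$ we get $G(k+1)\leq G(k)/\beta$, that is,
\begin{equation}\label{eq:atom}
g(k)\geq e^{-\eta}G(k).
\end{equation}
Together with $W(d)\geq W(0)$, this gives~(b).

For (c), combine $W(d+i)\leq W(d)$ with the identity $\binom{k+i}m\binom{d+i}i=\binom{k+i}k\binom km$. This yields
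\[
G(k+i)\binom{k+i}k\leq G(k)\binom{d+i}i\beta^{-i}.
\]
Summing over $i\geq0$ gives $Z_k(R_0)\leq G(k)(1-1/\beta)^{-d-1}=G(k)e^{(d+1)\eta}$. Since $Z_k(R_1)\geq g(k)$, (c) follows from \eqref{eq:atom}.

For (d), $W(d+i)\leq W(d)$ and \eqref{eq:atom} give $\pi_m(k+i)\leq e^\eta\beta^{-i}\pi_m(k)$. Hence $\pi_m(M>k)\leq e^{2\eta}\beta^{-1}\pi_m(M\leq k)$. Since $e^{-2\eta}+\beta^{-1}\leq1$, we obtain $\pi_m(M\leq k)\geq e^{-2\eta}$. By \eqref{eq:pi}, $e^{I(m)}\geq\tau^de^{-2\eta}$.

For (e), use $\binom nm\leq(m+1)\binom n{m+1}$ for $n>m$ to get
\[
|I(m)|\leq\log\frac{Z_m(1)}{g(m)}\leq\frac{Z_m(1)-g(m)}{g(m)}\leq\frac{2(m+1)Z_{m+1}(1)}{G(m)},
\]
and apply (a) at $m+1$.
\end{proof}

\begin{lemma}\label{lem:window}
Suppose that Condition~S fails. There are $\varepsilon\in(0,\frac18)$, $c\in(0,1)$ and infinitely many $m$, all depending only on $g$, with the following two properties. First, $g(m)\geq e^{-m}G((1-2\varepsilon)m)$. Second, in every environment with $R_0\geq\frac14$ and $\tau\leq\frac78$,
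\[
I(k)\leq-cm\qquad\text{for all integers }k\in\mathcal W_m\equiv[(1-2\varepsilon)m,(1-\varepsilon)m].
\]
\end{lemma}

\begin{proof}
There are $\varepsilon_0,A_0>0$ and infinitely many $n$ with $G((1+\varepsilon_0)n)\geq e^{-A_0n}G(n)$. Put $A=6A_0/\log(1+\varepsilon_0)$, and fix $\varepsilon\in(0,\varepsilon_0/3]$ with $8\varepsilon\leq e^{-A-2}$.

The interval $[n,(1+\varepsilon_0)n]$ contains at least $\log(1+\varepsilon_0)/(6\varepsilon)$ consecutive intervals of the form $[t,(1+3\varepsilon)t]$. For one of them, $G((1+3\varepsilon)t)\geq e^{-A\varepsilon t}G(t)$. Since $\sum_{m\geq2}m^{-2}<1$, some $m\geq(1+3\varepsilon)t$ has $g(m)\geq m^{-2}G((1+3\varepsilon)t)$. Also $(1-2\varepsilon)m\geq t$. For large $n$ we therefore have
\[
g(m)\geq e^{-(A+1)\varepsilon m}G((1-2\varepsilon)m).
\]
This gives the first property, because $(A+1)\varepsilon\leq1$.

Let $k\in\mathcal W_m$ and $j=m-k\in[\varepsilon m,2\varepsilon m]$. Then
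\[
Z_k(R_0)\geq g(m)\Big(\frac m{4j}\Big)^j\geq g(m)(8\varepsilon)^{-\varepsilon m}\geq e^{\varepsilon m}G(k).
\]
Fix $h>0$ so small that $\binom{m+\lfloor hm\rfloor}m\leq e^{\varepsilon m/2}$ for large $m$. Splitting the sum $Z_k(R_1)$ according to whether more than $hm$ signals are forgotten gives
\[
Z_k(R_1)\leq e^{\varepsilon m/2}G(k)+\tau^{hm}Z_k(R_0).
\]
Thus $e^{I(k)}\leq e^{-\varepsilon m/2}+(7/8)^{hm}$, which gives the second property.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pooled}}
\begin{proof}
Put
\begin{equation}\label{eq:Phi}
\Phi(m)\equiv2E(p_1\mid M=m)-1=E_0(p_1\mid M=m)-E_1(1-p_1\mid M=m).
\end{equation}
For a list of length $k$, let $u_\omega=\prod_{i\leq k}r(s_i)f_\omega(s_i)$. Given $M=m$, the list has density $\binom mku_\omega R_\omega^{m-k}$ in state $\omega$, and $p_1=e^{I(k)}u_1/(e^{I(k)}u_1+u_0)$. Hence
\begin{equation}\label{eq:Phisum}
\Phi(m)=\sum_{k\leq m}\binom mkw_k\big[e^{I(k)}R_0^{m-k}-R_1^{m-k}\big],\qquad w_k=\int\frac{u_0u_1}{e^{I(k)}u_1+u_0}\,ds_1\cdots ds_k>0 .
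\end{equation}
By \eqref{eq:pi},
\[
\sum_{m\geq n}g(m)\Phi(m)=-\sum_{k:\,G(k)>0}w_kZ_k(R_0)\Cov_{\pi_k}\big(\ind[M\geq n],\tau^{M-k}\big).
\]
The sums may be interchanged because each of the two terms in \eqref{eq:Phi} is a sum of nonnegative quantities and is at most one. Every covariance is nonpositive, as it pairs an increasing function of $M$ with a decreasing one. The covariance for $k=0$ is negative, since $\pi_0$ has the same support as $g$. Thus $E(p_1\mid M\geq n)>\frac12$. The other inequality follows from $E(p_1)=\frac12$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
\begin{proof}
\textbf{Part~(i).} We separate the length of the recalled list from its content. Let $\mu_\omega(s)=r(s)f_\omega(s)/a_\omega$ be the density of a recalled signal. Then
\begin{equation}\label{eq:split}
L=\log\Lambda_K+\widetilde D,\qquad\Lambda_k=\frac{P_1(K=k)}{P_0(K=k)}=\Big(\frac{a_1}{a_0}\Big)^ke^{I(k)},\qquad\widetilde D=\sum_{s\text{ recalled}}\log\frac{\mu_1(s)}{\mu_0(s)}.
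\end{equation}
For a given $\varepsilon$, write $H(n)=\Pr(n\leq M\leq(1+\varepsilon)n)$.

\emph{Step~1 (Under Condition~V, $\liminf_k\frac1k\log\Lambda_k\geq0$).} Fix $\varepsilon\leq\frac14$ with $R_0e^{3\varepsilon}<1$. For large $n$, set $n_0=n$ and $n_{i+1}=\lceil3n_i/2\rceil$. The interval $[n_{i+1},(1+\varepsilon)n_{i+1}]$ lies in $[n_i,2n_i]$, so Condition~V gives $H(n_{i+1})\leq e^{\varepsilon n_i}H(n_i)$. It also gives $g(m)\leq e^{\varepsilon n_i}H(n_i)$ for $n_i\leq m<n_{i+1}$. As $n_0+\dots+n_i\leq3n_i$, we conclude that
\[
g(m)\leq e^{3\varepsilon m}H(n)\qquad\text{for all }m\geq n.
\]
Take $n=\lceil k/a_1\rceil$, and recall that $P_\omega(K=k)=\sum_mg(m)\Bin(k;m,a_\omega)$. For $k\leq m<n$ we have $k/m>a_1>a_0$, so $\Bin(k;m,a_0)\leq\Bin(k;m,a_1)$. Hence
\begin{align*}
P_0(K=k)&\leq P_1(K=k)+H(n)\sum_{m\geq k}e^{3\varepsilon m}\Bin(k;m,a_0)\\
&=P_1(K=k)+H(n)\,\frac{(a_0e^{3\varepsilon})^k}{(1-R_0e^{3\varepsilon})^{k+1}}.
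\end{align*}
The last fraction is $e^{O(\varepsilon)k+o(k)}$. By \eqref{eq:bin}, the sizes in $[n,(1+\varepsilon)n]$ alone give $P_1(K=k)\geq H(n)e^{-O(\varepsilon)k-o(k)}$. Thus $\Lambda_k\geq e^{-O(\varepsilon)k-o(k)}$, and $\varepsilon$ is arbitrary.

\emph{Step~2 (Sufficiency).} In a regular environment $\mu_0\neq\mu_1$. The function $t\mapsto\int\mu_1^t\mu_0^{1-t}$ is then strictly convex and equals one at $t=0$ and $t=1$. Its minimum $\chi<1$ is attained at some $t^*\in(0,1)$.

Fix $\varepsilon>0$ and condition on $M=m$. By Step~1 and $K\leq m$, we have $L\geq\widetilde D-\varepsilon m$ once $m$ is large. Here $\widetilde D$ is a sum of $m$ bounded i.i.d.\ terms, a forgotten signal contributing zero. Since $1-p_1\leq e^{-(1-t^*)L}$,
\[
E_1(1-p_1\mid M=m)\leq e^{\varepsilon m}(R_1+a_1\chi)^m.
\]
In state~0 the terms of $\widetilde D$ have negative mean, take both signs, and have moment generating function $R_0+a_0\int\mu_1^t\mu_0^{1-t}$. Cram\'er's theorem gives
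\[
E_0(p_1\mid M=m)\geq\tfrac12P_0(\widetilde D\geq\varepsilon m\mid M=m)=e^{-mJ(\varepsilon)+o(m)}
\]
for small $\varepsilon$, where $J(\varepsilon)\to-\log(R_0+a_0\chi)$ as $\varepsilon\downarrow0$. Now
\[
R_0+a_0\chi=1-a_0(1-\chi)>1-a_1(1-\chi)=R_1+a_1\chi .
\]
Taking $\varepsilon$ small, \eqref{eq:Phi} gives $\Phi(m)>0$ for all large $m$.

If the environment is not regular, all recalled signals are favorable, so $D$ has positive drift in both states. Under Condition~S, Lemma~\ref{lem:anchor}(d) gives $I(k)=o(k)$. Hence $p_1\to1$ in both states. Since Condition~S implies Condition~V, this proves the second claim of Part~(i).

\emph{Step~3 (The shape of a valley).} Suppose that Condition~V fails. For some $\varepsilon\in(0,1)$ and infinitely many $n$, we have $H(n)<e^{-\varepsilon n}\Pr(n\leq M\leq2n)$. Put $\xi=\varepsilon/4$, and let $m$ maximize $g(j)e^{-\xi j}$ over $j\geq n$. The maximum is at least $e^{-\varepsilon n/2}\Pr(n\leq M\leq2n)/(n+1)$, which exceeds $H(n)$ for large $n$. So $m>(1+\varepsilon)n$, and $(1-\xi)m\geq n$. We thus have infinitely many $m$ with $g(m)>0$ and
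\begin{equation}\label{eq:valley}
g(j)\leq g(m)e^{\xi(j-m)}\qquad\text{for all }j\geq(1-\xi)m.
\end{equation}

\emph{Step~4 (Necessity).} Fix $R>0$ with $Re^\xi<\xi/2$. Take the symmetric binary environment with $r=1-R$, $r_\pm=r\pm R/2$ and $\theta=\frac12+\zeta$, where $\zeta>0$ is small. Then $R_1=R(1-\zeta)$ and $R_0=R(1+\zeta)$. Put $v=1-R_0e^\xi$, so that $1-\xi<v<a_0$. For $(1-\xi)m\leq k\leq m$, \eqref{eq:valley} and the single term $j=m$ give, respectively,
\[
Z_k(R_1)\leq\frac{g(m)e^{\xi(k-m)}}{(1-R_1e^\xi)^{k+1}},\qquad Z_k(R_0)\geq\frac{g(m)e^{\xi(k-m)}}{v^k}\Bin(k;m,v).
\]
The function $y\mapsto\log[(1-y)/(1-ye^\xi)]$ has derivative at least $\xi$ on $[R_1,R_0]$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda_k\leq\frac{e^{-2\xi R\zeta k}}{(1-R_1e^\xi)\Bin(k;m,v)}.
\end{equation}

Give the DM a memory of size $m'=\lfloor vm/a_0\rfloor\leq m$. In state $\omega$, $K/m$ converges in probability to $va_\omega/a_0$, which is at least $v$ and equals $v+O(\zeta)$. By \eqref{eq:Lambda} and \eqref{eq:bin}, with probability tending to one,
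\[
\tfrac1m\log\Lambda_K\leq-\xi R\zeta+O(\zeta^2),
\]
where the implied constant depends only on $\xi$ and $R$. Meanwhile $\widetilde D/m'$ has a negative limit in state~0. In state~1 its limit is $a_1\KL(\mu_1\Vert\mu_0)=O(\zeta^2)$, where $\KL$ is relative entropy. For small $\zeta$, \eqref{eq:split} gives $L\to-\infty$ in probability in both states. Hence $E(p_1\mid M=m')\to0$ along these sizes.

\medskip
\textbf{Part~(ii).} Under Condition~S, $I(k)=o(k)$ by Lemma~\ref{lem:anchor}(d). The strong law of large numbers then gives $L/M\to\int r(s)f_0(s)\ell(s)\,ds>0$ almost surely in state~0.

If Condition~S fails, take $\varepsilon$, $c$ and $m$ from Lemma~\ref{lem:window}. Let $\theta=\frac23$, $r_-=\frac14$, $r=\frac12$ and $r_+=\frac12+\zeta$, with $\zeta=c/4$. Then $R_0=(2-\zeta)/3\geq\frac14$ and $\tau=(7-8\zeta)/(8-4\zeta)\leq\frac78$. The state-0 drift of $D$ is $\frac13\zeta\log2>0$. Consider the memory size $m'=\lfloor(1-\frac32\varepsilon)m/a_0\rfloor\leq3m$. In state~0, with probability tending to one, $K\in\mathcal W_m$ and $D\leq\zeta m$. On that event $L\leq-3cm/4$. So $p_1\to0$ in probability along these sizes.

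\medskip
\textbf{Parts~(iii) and~(iv).} Sufficiency follows from Proposition~\ref{prop:rates}, whose proof below does not use the present result. For necessity, we show that a cliff reverses both rankings in a symmetric binary environment (Step~1). We then show that a failure of Condition~S reverses each ranking, both in a symmetric binary environment and in one with a bounded density (Steps~2--5).

\emph{Step~1 (Cliffs).} If Condition~C fails, there are $c>0$ and infinitely many $n$ with $G(n+1)\leq e^{-cn}G(n)$. For large such $n$, $g(n)\geq G(n)/2$. Take a symmetric binary environment with $\theta r_->e^{-c}$. Write $\ell=\pm b$, and let $0<\delta<\min\{b,|I(n)|\}$.

Each of the events $\{L^{\man}>nb-\delta\}$ and $\{L^{\no}\leq-nb-\delta\}$ requires $M\geq n+1$, so each has probability at most $e^{-cn}G(n)$. Each of the events $\{L^{\no}>nb-\delta\}$ and $\{L^{\man}\leq-nb-\delta\}$ occurs when $M=n$ and all signals are recalled and have the appropriate sign. So each has probability at least $\frac14G(n)(\theta r_-)^n$. For large $n$ both rankings are strictly reversed at these thresholds.

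\emph{Step~2 (The environments when Condition~S fails).} Take $\varepsilon$ and $c$ from Lemma~\ref{lem:window}. Let $\zeta\in\{0,c/4\}$, let $b$ be a large constant, and put $\delta=e^{-b}$. A signal is a real number $s$. Its absolute value is uniform on $[b,b+\zeta]$ in both states. Given $|s|$, its sign points to the true state with probability $1/(1+e^{-|s|})$. Then $\ell(s)=s$. The signals are symmetric binary if $\zeta=0$, and $\ell$ has a bounded density if $\zeta>0$.

For each tail we specify a bang-bang manipulation, a state $\omega^*$ and two variables $Y$ and $Y'$:
\begin{center}
\begin{tabular}{lcccccc}
\toprule
&$r_-$&$r$&$r_+$&$\omega^*$&$Y$&$Y'$\\
\midrule
Right tail&$1/4$&$1/2$&$1/2+\delta$&$1$&$L^{\no}$&$L^{\man}$\\
Left tail&$1/2$&$1/2+\delta$&$3/4$&$0$&$-L^{\man}$&$-L^{\no}$\\
\bottomrule
\end{tabular}
\end{center}
In both cases we must find arbitrarily large $x$ with $\Pr(Y>x)>\Pr(Y'>x)$.

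As $b\to\infty$, $(R_0,R_1)$ tends to $(\frac34,\frac12)$ in the first row and to $(\frac12,\frac14)$ in the second. Fix $b$ so large that
\[
R_0\geq\tfrac14,\qquad e^{-1}\leq\tau\leq\tfrac78,\qquad b\varepsilon\geq60,\qquad800e^{-b/2}\leq c/32 .
\]
Then let $m$ be a large size from Lemma~\ref{lem:window}. Put $n_1=(1-2\varepsilon)m$ and $n_0=\lfloor(1-\frac32\varepsilon)m\rfloor$. The point $n_0$ is at distance at least $\varepsilon m/3$ from both ends of $\mathcal W_m$.

\emph{Step~3 (A coupling).} Work in state $\omega^*$, with probability $P_*$ and expectation $E_*$. Attach an independent uniform variable $U$ to each signal. Under either rule, let the signal be recalled if $U$ is at most its recall probability. Call a signal \emph{ordinary} if its sign points to $\omega^*$ and $U\leq\frac12$. Call it \emph{exceptional} if its sign points to the other state, or if $\frac12<U\leq\frac12+\delta$. Ordinary signals are recalled under both rules. Signals of neither kind are forgotten under both.

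Let $N$ and $X$ count the ordinary and exceptional signals. A signal is ordinary with probability in $[\frac{1-\delta}2,\frac12]$ and exceptional with probability at most $2\delta$. Given $(M,N)$, $X$ is binomial with success probability at most $4\delta$. Hence
\begin{equation}\label{eq:X}
E_*\big[e^{bX/2}\mid M,N\big]\leq\exp(4e^{-b/2}M)\leq e^{cm/32}\qquad\text{if }M\leq200m.
\end{equation}
Under manipulation $N\leq K\leq N+X$, so $I(K)\leq\min\{0,I(N)+X\}$ by \eqref{eq:slope}. In both rows it follows that
\begin{equation}\label{eq:crude}
Y\geq bN-2bX,\qquad Y'\leq(b+\zeta)N+2bX.
\end{equation}
If $N\in\mathcal W_m$, then $I(N)\leq-cm$ and $\zeta N\leq cm/4$. Put $y=bN-cm/2$ for the right tail and $y=bN+cm/2$ for the left tail. In both rows,
\begin{equation}\label{eq:fine}
Y-y\geq cm/4-2bX,\qquad Y'-y\leq-cm/4+2bX\qquad\text{if }N\in\mathcal W_m.
\end{equation}

\emph{Step~4 (Averaging over thresholds).} Let $x_0=bn_0$, $w(x)=\frac14e^{-|x-x_0|/4}$ and $\Psi(z)=\int_{-\infty}^zw(x)\,dx\in(0,2)$. We show that
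\begin{equation}\label{eq:gain}
E_*\big[(\Psi(Y)-\Psi(Y'))\ind[M\geq n_1]\big]\geq(e^{-3m}-3e^{-4m})G(n_1).
\end{equation}
There are three cases.

First let $M\leq200m$ and $N\in\mathcal W_m$. Since $\log w$ is $\frac14$-Lipschitz,
\[
\Psi(Y)-\Psi(Y')\geq e^{-|y-x_0|/4}\big[2-e^{-(Y-y)/4}-e^{(Y'-y)/4}\big].
\]
By \eqref{eq:fine} and \eqref{eq:X}, the expectation of the bracket given $(M,N)$ is at least $2-2e^{-cm/32}\geq1$. Every such pair $(M,N)$ therefore contributes a nonnegative amount. The pair $(m,n_0)$ has probability at least $g(m)3^{-m}$. It contributes at least $g(m)3^{-m}e^{-cm/8}\geq e^{-3m}G(n_1)$.

Next let $M\leq200m$ and $N\notin\mathcal W_m$. For all $z$ we have $\Psi(z)\leq e^{(z-x_0)/4}$ and $2-\Psi(z)\leq e^{-(z-x_0)/4}$. Apply the first bound to $Y'$ if $N<n_1$, and the second to $Y$ if $N>(1-\varepsilon)m$. With \eqref{eq:crude} this gives
\[
\Psi(Y)-\Psi(Y')\geq-e^{-b\varepsilon m/12+m/4}e^{bX/2}.
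\]
By \eqref{eq:X}, the conditional expectation is at least $-e^{-4m}$.

Finally let $M>200m$. Given $M$, the variable $N-2X$ is a sum of $M$ independent terms in $[-2,1]$, each with mean at least $0.4$. Hoeffding's inequality gives $P_*(N-2X<m\mid M)\leq e^{-M/50}\leq e^{-4m}$. Outside that event $Y\geq bm$, so $2-\Psi(Y)\leq e^{-4m}$. The expectation of $\Psi(Y)-\Psi(Y')$ given $M$ is thus at least $-3e^{-4m}$. This proves \eqref{eq:gain}.

\emph{Step~5 (A threshold at which the ranking is reversed).} The left side of \eqref{eq:gain} equals $\int w(x)\Delta(x)\,dx$, where
\[
\Delta(x)=P_*(Y>x,\,M\geq n_1)-P_*(Y'>x,\,M\geq n_1).
\]
Let $x_1=(b+1)n_1\geq4m$. The thresholds below $x_1$ contribute at most $\Psi(x_1)G(n_1)\leq e^{-4m}G(n_1)$. For $x\geq x_1$, the event $\{Y'>x\}$ forces $M\geq n_1$, because $Y'\leq(b+1)M$. By \eqref{eq:com}, its probability in the other state is at most $e^{-4m}G(n_1)$. So $2[\Pr(Y>x)-\Pr(Y'>x)]\geq\Delta(x)-e^{-4m}G(n_1)$, and
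\[
2\int_{x_1}^\infty w(x)\big[\Pr(Y>x)-\Pr(Y'>x)\big]\,dx\geq(e^{-3m}-6e^{-4m})G(n_1)>0 .
\]
Hence $\Pr(Y>x)>\Pr(Y'>x)$ on a set of thresholds $x\geq x_1$ of positive measure. We may choose one that is not an atom of either variable. As $m$ can be arbitrarily large, the ranking is strictly reversed arbitrarily far into the tail.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rates}}
\begin{proof}
For the right tail, put $b=\ell_+$ and $F=P_1(\ell>0)$, and let $T_m$ be a sum of $m$ independent draws of $\ell$ from $f_1$ conditioned on $\ell>0$. For the left tail, put $b=\ell_-$ and $F=P_0(\ell<0)$, and use draws of $-\ell$ from $f_0$ conditioned on $\ell<0$. In both cases $T_1>0$ has essential supremum $b$. If $T_1$ has a density bounded by $A$, conditioning on $T_{m-1}$ gives
\begin{equation}\label{eq:density}
\Pr(y<T_m\leq y+\delta)\leq A\delta\Pr(T_{m-1}>y-b).
\end{equation}
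We compare each tail with
\[
V(u,x)=\max_{m\geq0}\,G(m)u^m\Pr(T_m>x)\qquad(u,x>0).
\]
The maximum is positive, and it is attained by \eqref{eq:uniform}. Steps~2--5 apply with and without manipulation, since the bounds on $I$ in Lemma~\ref{lem:anchor} are trivial in the benchmark.

\emph{Step~1 (Dependence on $u$).} Any maximizer $m(u,x)$ exceeds $x/b$. Fix $\varepsilon\in(0,1)$ and let $n=\lceil x/((1-\varepsilon)b)\rceil$. The $n$th term is at least $G(n)[u\Pr(T_1>(1-\varepsilon)b)]^n$. By \eqref{eq:uniform}, for large $x$ this exceeds every term with $m\geq(1+\varepsilon)n$. Hence $m(u,x)\sim x/b$. The ratio $V(u',x)/V(u,x)$ lies between $(u'/u)^{m(u,x)}$ and $(u'/u)^{m(u',x)}$, so
\begin{equation}\label{eq:V}
\log\frac{V(u',x)}{V(u,x)}=\frac xb\log\frac{u'}u+o(x).
\end{equation}
In particular, a quantity that is $O(V(ue^\varepsilon,x))$ for every $\varepsilon>0$ is at most $e^{o(x)}V(u,x)$.

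\emph{Step~2 (Right tail, upper bound).} Suppose that favorable signals are recalled with probability at most $\rho$, and put $u=F\rho$. The log-odds are at most the sum of $\ell$ over the recalled favorable signals. A union bound over the set of these signals, together with $E\binom Mm=Z_m(1)$, gives
\[
P_1(L>x)\leq\sum_mZ_m(1)u^m\Pr(T_m>x)\leq V(ue^\varepsilon,x)\sum_me^{o(m)-\varepsilon m},
\]
where we used Lemma~\ref{lem:anchor}(a). By Step~1, $P_1(L>x)\leq e^{o(x)}V(u,x)$.

\emph{Step~3 (Right tail, lower bound).} Suppose that favorable signals are recalled with probability at least $\rho>0$, and put $u=F\rho$. By considering memories of exactly $k$ signals, all favorable and recalled, we get
\begin{equation}\label{eq:allfav}
P_1(L>x)\geq g(k)u^k\Pr(T_k+I(k)>x)\qquad\text{for every }k.
\end{equation}
Let $m=m(u,x)\sim x/b$. Apply Lemma~\ref{lem:anchor} with $\eta\leq b/4$, and put $d=d(m+1)$ and $k=m+1+d$. Suppose that $T_{m-1}>x-b$ and that each of the remaining $d+2$ summands of $T_k$ is at least $3b/4$. By part~(c) of the lemma, $T_k+I(k)>x-b+(d+2)b/2\geq x$. Using part~(b) and $d=o(m)$ in \eqref{eq:allfav}, we obtain
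\begin{equation}\label{eq:plusone}
G(m+1)u^m\Pr(T_{m-1}>x-b)\leq e^{o(x)}P_1(L>x).
\end{equation}
Note that $\Pr(T_m>x)\leq\Pr(T_{m-1}>x-b)$. If Condition~C holds, or if $G(m+1)\geq G(m)/2$, then \eqref{eq:plusone} gives $V(u,x)\leq e^{o(x)}P_1(L>x)$.

In the remaining case, $\ell$ has a bounded density and $g(m)\geq G(m)/2$. By \eqref{eq:density} and Lemma~\ref{lem:anchor}(e),
\[
G(m)\Pr(T_m>x)\leq2g(m)\Pr(T_m+I(m)>x)+e^{o(m)}G(m+1)\Pr(T_{m-1}>x-b).
\]
Multiply by $u^m$, and apply \eqref{eq:allfav} to the first term and \eqref{eq:plusone} to the second. Again $V(u,x)\leq e^{o(x)}P_1(L>x)$.

\emph{Step~4 (Left tail, lower bound).} Suppose that unfavorable signals are recalled with probability at least $\rho>0$, and put $u=F\rho$. Since $I\leq0$, we have $P_0(L<-x)\geq g(k)u^k\Pr(T_k>x)$ for every $k$. Take $k=m+d(m)$ with $m=m(u,x)$. Lemma~\ref{lem:anchor}(b) gives $P_0(L<-x)\geq e^{-o(x)}V(u,x)$.

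\emph{Step~5 (Left tail, upper bound).} Suppose that unfavorable signals are recalled with probability at most $\rho$, where $\rho>0$, and put $u=F\rho$. Summing over the number $k$ of recalled signals and the number $m$ of unfavorable ones among them,
\begin{equation}\label{eq:leftsum}
P_0(L<-x)\leq\sum_{k}\sum_{m\leq k}Z_k(1)\binom kmu^m\Pr\big(T_m>x-|I(k)|\big).
\end{equation}
We claim that, for a suitable $\eta$ and with $d=d(k)$, uniformly in $m\leq k$ and $x\geq b$,
\begin{equation}\label{eq:pad}
G(k)\Pr\big(T_m>x-|I(k)|\big)\leq e^{o(k)}\max_{0\leq j\leq d+1}G(k+j)\Pr(T_{m+j}>x).
\end{equation}
This is trivial in the benchmark. Under manipulation, put $t=\log(1/\tau)>0$. The number $\tau$ is the mean of $e^\ell$ under the density $(1-r(s))f_0(s)/R_0$. Hence $P_0(\ell\leq-t)>0$, that is, $\Pr(T_1\geq t)>0$.

Under Condition~C, choose $2\eta\leq t$. Lemma~\ref{lem:anchor}(d) gives $|I(k)|\leq(d+1)t$, so
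\[
\Pr(T_{m+d+1}>x)\geq\Pr(T_1\geq t)^{d+1}\Pr\big(T_m>x-|I(k)|\big).
\]
Also $G(k+d+1)\geq e^{-o(k)}G(k)$, by Lemma~\ref{lem:anchor}(b) and Condition~C. This gives \eqref{eq:pad} with $j=d+1$.

If instead $\ell$ has a bounded density, then $t<b$, and we choose $2\eta<b-t$. When $d\geq1$ we have $|I(k)|\leq d(t+2\eta)$. The same argument then works with $j=d$, using $\Pr(T_1\geq t+2\eta)>0$ and Lemma~\ref{lem:anchor}(b). When $d=0$ we have $|I(k)|\leq2\eta<b$ and $g(k)\geq G(k)/2$. The left side of \eqref{eq:pad} vanishes if $m=0$. For $m\geq1$, \eqref{eq:density} gives
\begin{align*}
\Pr\big(T_m>x-|I(k)|\big)&\leq\Pr(T_m>x)+A|I(k)|\Pr(T_{m-1}>x-b-2\eta)\\
&\leq\Pr(T_m>x)+\frac{A|I(k)|}{\Pr(T_2>b+2\eta)}\Pr(T_{m+1}>x).
\end{align*}
Multiplying by $G(k)$ and using Lemma~\ref{lem:anchor}(e) completes the proof of \eqref{eq:pad}.

Now let $j$ attain the maximum in \eqref{eq:pad}, and put $n=m+j$. We have $\binom km\leq\binom{k+j}n$ and $u^m\leq e^{o(k)}u^n$. Apply Lemma~\ref{lem:anchor}(a), first at $k$ and then at $n\leq k+d+1$. For $\varepsilon\in(0,\log2)$, the $(k,m)$ term of \eqref{eq:leftsum} is at most
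\begin{align*}
e^{o(k)}G(k+j)\binom{k+j}nu^n\Pr(T_n>x)&\leq e^{o(k)}2^{-(k-m)}G(n)u^n\Pr(T_n>x)\\
&\leq e^{o(k)-\varepsilon k}V(ue^\varepsilon,x).
\end{align*}
These bounds are summable over $m\leq k$ and $k\geq0$. By Step~1, $P_0(L<-x)\leq e^{o(x)}V(u,x)$.

\emph{Step~6 (Conclusion).} By \eqref{eq:com}, $\Pr(L>x)\sim\frac12P_1(L>x)$ and $\Pr(L<-x)\sim\frac12P_0(L<-x)$. Apply Steps~2--5 with $\rho=r$ in the benchmark and $\rho=r_\pm$ under manipulation. By \eqref{eq:V},
\[
\log\frac{\Pr(L^{\man}>x)}{\Pr(L^{\no}>x)}\geq\frac x{\ell_+}\log\frac{r_+}r+o(x),\qquad
\log\frac{\Pr(L^{\man}<-x)}{\Pr(L^{\no}<-x)}\leq\frac x{\ell_-}\log\frac{r_-}r+o(x).
\]
Under bang-bang manipulation the upper and lower bounds use the same $\rho$, so both relations are equalities. Taking left limits in $x$ gives the same relations for the events $\{L\geq x\}$ and $\{L\leq-x\}$. Substituting $x=|\log(p/(1-p))|$ proves the proposition.
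\end{proof}

\subsection{Proof of Proposition~\ref{prop:geometric}}
\begin{proof}
For any $0<q'<q<q''$ and all large $n$, $g(n)$ lies between $(q')^n$ and $(q'')^n$. Moreover, $\sum_nz^n\binom nky^{n-k}=z^k/(1-zy)^{k+1}$ when $zy<1$. Hence, for $y\in(0,1)$,
\[
Z_k(y)=e^{o(k)}\Big(\frac q{1-qy}\Big)^k,\qquad\text{and so}\qquad I(k)=-\kappa k+o(k).
\]

\emph{Part~(i).} The limit follows from the strong law applied to $D$ and $K$. If $q=1$, then $\kappa=\log(a_1/a_0)$ and the limit is $-a_0\KL(\mu_0\Vert\mu_1)$. This is negative in a regular environment.

\emph{Part~(ii).} Let $\nu(s)=q\,r(s)f_0(s)/(1-qR_0)$ and $\psi(t)=\int e^{t(\ell(s)-\kappa)}\nu(s)\,ds$. The stated equation is $\psi(t)=1$. The function $\psi$ is strictly convex, and $\psi(\omega)=qa_\omega/(1-q+qa_\omega)<1$ for $\omega=0,1$. We also have $0\leq\kappa<\ell_+$: in the benchmark $\kappa=0$, and under manipulation $e^\kappa<a_1/a_0\leq e^{\ell_+}$. So $\ell-\kappa$ takes both signs, and $\psi$ tends to infinity in both directions. This gives the two roots.

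In state~0, a list of length $k$ has density $e^{o(k)}\prod_i\nu(s_i)$ and log-odds $S_k+o(k)$, where $S_k=\sum_i(\ell(s_i)-\kappa)$. Thus $E_0[e^{tL}]=\sum_ke^{o(k)}\psi(t)^k$ is finite for $t_-<t<t_+$. Since $E_1[e^{(t-1)L}]=E_0[e^{tL}]$, Markov's inequality gives
\[
P_1(L>x)\leq e^{-(t_+-1)x+o(x)},\qquad P_0(L\leq-x)\leq e^{t_-x+o(x)}.
\]

For the reverse bounds, note that $e^{t_+(\ell-\kappa)}\nu$ is a probability density under which $\ell-\kappa$ has mean $\psi'(t_+)>0$. Take $k=\lceil(1+2\varepsilon)x/\psi'(t_+)\rceil$. Under this density, $S_k\in[(1+\varepsilon)x,(1+3\varepsilon)x]$ with probability tending to one. On that event $L>x$ for large $x$, and the state-1 density of the list is $e^{-(t_+-1)S_k+o(k)}$ times the tilted density. Hence $P_1(L>x)\geq e^{-(t_+-1)(1+3\varepsilon)x-o(x)}$. Tilting by $t_-$, with $k=\lceil(1+2\varepsilon)x/|\psi'(t_-)|\rceil$, gives in the same way $P_0(L<-x)\geq e^{t_-(1+3\varepsilon)x-o(x)}$. Let $\varepsilon\downarrow0$ and use \eqref{eq:com}.
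\end{proof}

\subsection{Proof of Proposition~\ref{prop:nocutoff}}
\begin{proof}
Let $M$ be Poisson with mean $\lambda=3n^2$. Take $\theta=r_+=1-\alpha$, $r=1-\frac32\alpha$ and $r_-=1-2\alpha$, and let $\alpha\downarrow0$. Then $R_1\sim\alpha$ and $R_0\sim2\alpha$. Since $Z_k(y)=\lambda^ke^{\lambda(y-1)}/k!$, the correction is the constant $I=-\lambda(R_0-R_1)\sim-\lambda\alpha$. With $i=m-k$, the bracket in \eqref{eq:Phisum} is asymptotic to $-\lambda\alpha$ if $i=0$ and to $(2^i-1)\alpha^i$ if $i\geq1$.

A list with $h$ favorable and $k-h$ unfavorable signals contributes asymptotically $\alpha^{\max\{h,k-h\}}$ to $w_k$, or half of that if $h=k/2$. Therefore
\[
w_{2j}\sim\tfrac12\binom{2j}j\alpha^j,\qquad w_{2j-1}\sim\binom{2j}j\alpha^j.
\]
The $i$th term of \eqref{eq:Phisum} thus has order $\alpha^{\lceil(m-i)/2\rceil+\max\{i,1\}}$. For $m=2j+1$ the only leading term is $i=1$. For $m=2j$ the leading terms are $i=0,1,2$. Collecting them,
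\begin{align*}
\Phi(2j+1)&=\binom{2j}j\alpha^{j+1}\Big[\frac{2j+1}2+o(1)\Big],\\
\Phi(2j)&=\binom{2j}j\alpha^{j+1}\Big[-\frac\lambda2+2j+\frac{3j^2}4+o(1)\Big].
\end{align*}
For small $\alpha$ and all sizes up to $n$, the first expression is positive and the second is negative.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:monopoly}}
\begin{proof}
Near $v_H$ the margin is positive, so profits are ranked as the demands $\Pr(L\geq x)$ are, where $x\to\infty$ as $P\uparrow v_H$. Under Conditions~S and~C, Step~6 of the proof of Proposition~\ref{prop:rates} shows that manipulation raises demand for all large $x$. If either condition fails, the proof of Proposition~\ref{prop:main}(iii) gives an environment in which $\Pr(L^{\man}>x)<\Pr(L^{\no}>x)$ on sets of positive measure arbitrarily far out. Choosing thresholds in these sets that are not atoms, we find prices arbitrarily close to $v_H$ at which manipulation lowers profit.
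\end{proof}

\end{document}
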